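# A short proof of the comparison theorem for higher torsion classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asadollahi, Jørgensen, Schroll and Treffinger embedded the $n$-torsion classes of an $n$-cluster tilting subcategory into the torsion classes of the ambient length category, and described the image. We give a short proof whose only homological input is the ordinary long exact Ext sequence. The complex in the definition of an $n$-torsion class computes Ext into a quotient $M/U$, so the definition reduces to an orthogonality condition on that quotient. This also gives a one-paragraph proof that $n$-torsion classes are closed under intersections.

## 1. The theorem

Throughout, $n\ge 1$ and $\mathcal M$ is an $n$-cluster tilting subcategory of a skeletally small abelian length category $\mathcal A$. Subcategories are full and closed under isomorphisms. Ext means Yoneda Ext in $\mathcal A$, with $\operatorname{Ext}^0=\operatorname{Hom}$. The definitions are recalled in Section 2.

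Write $T(\mathcal U)$ for the smallest torsion class of $\mathcal A$ containing $\mathcal U$. Given a torsion class $\mathcal T$, write $tC$ for the torsion subobject of $C$, and put $fC=C/tC$ and $t\mathcal M=\{tM: M\in\mathcal M\}$.

**Theorem** ([AJST, Theorems 1.1 and 3.6]). *The map $\mathcal U\mapsto T(\mathcal U)$ is an injective morphism of posets from the $n$-torsion classes in $\mathcal M$ to the torsion classes in $\mathcal A$. A torsion class $\mathcal T$ equals $T(\mathcal U)$ for some $n$-torsion class $\mathcal U$ if and only if*

1. *$t\mathcal M\subseteq\mathcal M$;*
2. *$\mathcal T=T(t\mathcal M)$;*
3. *$\operatorname{Ext}^{n-1}(tM,fM')=0$ for all $M,M'\in\mathcal M$.*

*In this case $\mathcal U=\mathcal T\cap\mathcal M=t\mathcal M$.*

Condition (1) is stated as in [AJST, Theorem 3.6]. The introduction of that paper writes it as $t\mathcal M\subseteq\mathcal U$, which is covered by the last assertion.

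### Previous work

Higher torsion classes were introduced by Jørgensen [Jø]. The only proof of the full theorem that I know is the original one in [AJST, §3]. It rests on three results of higher homological algebra:

- $\mathcal M$ is $n$-abelian [Ja, Theorem 3.16];
- its $n$-exact sequences are the exact sequences of $\mathcal A$ with $n+2$ terms, all in $\mathcal M$;
- such sequences induce long exact $\operatorname{Hom}$–$\operatorname{Ext}^n$ sequences [JK, Proposition 2.2].

That proof treats the two ends of the complex defining an $n$-torsion class by different arguments. For the right end it compares two long exact sequences through the kernel of $\operatorname{Ext}^n(X,tM)\to\operatorname{Ext}^n(X,M)$, once for each implication.

August, Haugland, Jacobsen, Kvamme, Palu and Treffinger [A1] use the theorem to characterise $n$-torsion classes by closure under $n$-extensions and $n$-quotients. From that characterisation they deduce closure under intersections. In [A2, §3] they show, for module categories, that (1) and (3) characterise the torsion classes inducing an $n$-torsion class with the same torsion subobjects.

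### What is new

The contribution is the proof. We compute the cohomology of the defining complex directly. This gives a criterion, Proposition 3, which applies to any subcategory of $\mathcal M$ and mentions neither $n$-exact sequences nor an ambient torsion class. Injectivity and both implications of the theorem follow formally from it.

One computation handles both ends of the complex and both implications. The functor $\operatorname{Ext}^n$, the higher long exact sequence and the comparison of kernels all disappear. No theorem of higher homological algebra is quoted, because the same computation also proves the background we need.

The tools are classical. Lemma 1 is dimension shifting [W, Exercise 2.4.3], which also appears in [Ja, Proposition 3.18] and inside the proof of [JK, Proposition 2.2]. Lemma 2 is known from [I, Theorem 2.2.3], [Ja, §3] and [JK, §2]. It is taken as known in [AJST], and is proved here only to make the argument self-contained. The step identifying the two torsion subobjects follows the idea of [AJST, Lemma 3.1].

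## 2. Definitions

A *torsion class* in $\mathcal A$ is a subcategory $\mathcal T$ containing $0$ and closed under quotients and extensions. By finite length, each object $C$ has a largest subobject $tC$ in $\mathcal T$, and $\operatorname{Hom}(\mathcal T,fC)=0$. This agrees with the definition by torsion pairs [D]. Intersections of torsion classes are torsion classes, so $T(\mathcal U)$ exists.

The subcategory $\mathcal M$ is *$n$-cluster tilting* if it is functorially finite, generating and cogenerating, and

$$\mathcal M=\{C:\operatorname{Ext}^i(C,\mathcal M)=0\text{ for }0<i<n\}=\{C:\operatorname{Ext}^i(\mathcal M,C)=0\text{ for }0<i<n\}.$$

In particular, each object $C$ has a *left $\mathcal M$-approximation*: a morphism $C\to V$ with $V\in\mathcal M$ through which every morphism from $C$ to an object of $\mathcal M$ factors. It is monic because $\mathcal M$ is cogenerating.

A complex with terms in $\mathcal M$,

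$$E:\qquad 0\to U\to M\to V^1\to\cdots\to V^n\to 0,$$

is *$n$-exact* if, for every $X\in\mathcal M$, the complex $\operatorname{Hom}(X,E)$ is exact except possibly at $V^n$, and $\operatorname{Hom}(E,X)$ is exact except possibly at $U$. Write $V^\bullet$ for the truncated complex $0\to V^1\to\cdots\to V^n\to0$.

A subcategory $\mathcal U\subseteq\mathcal M$ is an *$n$-torsion class* if every $M\in\mathcal M$ admits an $n$-exact sequence $E$ such that $U\in\mathcal U$ and $\operatorname{Hom}(X,V^\bullet)$ is exact for all $X\in\mathcal U$. The object $U$ is called the *$n$-torsion subobject* of $M$.

## 3. Two standard lemmas

**Lemma 1.** *Let $0\to C\to W^0\to\cdots\to W^m\to0$ be exact, with all $W^j\in\mathcal M$, and let $X\in\mathcal M$. Then*

$$H^i\operatorname{Hom}(X,W^\bullet)\cong\operatorname{Ext}^i(X,C)\qquad(0\le i<n).$$

*Dually, a finite resolution of $C$ by objects of $\mathcal M$ computes $\operatorname{Ext}^i(C,X)$ for $0\le i<n$.*

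*Proof.* For $i=0$ this is left exactness. Let $0<i<n$ and put $Z^j=\ker(W^j\to W^{j+1})$, so that $Z^0=C$. Apply $\operatorname{Hom}(X,-)$ to the sequences $0\to Z^j\to W^j\to Z^{j+1}\to0$. Since $\operatorname{Ext}^k(X,W^j)=0$ for $1\le k\le i$, we get

$$\begin{aligned}H^i\operatorname{Hom}(X,W^\bullet)&=\operatorname{coker}\big(\operatorname{Hom}(X,W^{i-1})\to\operatorname{Hom}(X,Z^i)\big)\\&\cong\operatorname{Ext}^1(X,Z^{i-1})\cong\cdots\cong\operatorname{Ext}^i(X,Z^0).\end{aligned}$$

The dual statement is the same statement in $\mathcal A^{\mathrm{op}}$. ∎

**Lemma 2.**

*(a) A complex $E$ with terms in $\mathcal M$ is $n$-exact if and only if it is exact in $\mathcal A$.*

*(b) Every inclusion $U\subseteq M$ of objects of $\mathcal M$ extends to such a sequence.*

*Proof.* (a) Let $E$ be exact and $X\in\mathcal M$. Then $\operatorname{Hom}(X,E)$ is exact at $U$ and $M$. By Lemma 1, its cohomology at $V^i$ is $\operatorname{Ext}^i(X,U)=0$ for $0<i<n$. The condition on $\operatorname{Hom}(E,X)$ is dual.

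Conversely, let $E$ be $n$-exact. At any term other than $V^n$, choose an epimorphism from some $X\in\mathcal M$ onto the kernel of the outgoing map. It lifts along the incoming map, so $E$ is exact there. At $V^n$, embed the cokernel of $V^{n-1}\to V^n$ in some $X\in\mathcal M$, where $V^0=M$. The resulting map $V^n\to X$ vanishes on $V^{n-1}$, so it is zero. Hence the cokernel is zero.

(b) Put $V^{-1}=U$ and $V^0=M$. For $j=1,\dots,n-1$, embed $\operatorname{coker}(V^{j-2}\to V^{j-1})$ into an object $V^j$ by a left $\mathcal M$-approximation. Put $V^n=\operatorname{coker}(V^{n-2}\to V^{n-1})$. This gives an exact sequence $E$, and it remains to show that $V^n\in\mathcal M$.

Let $X\in\mathcal M$ and $0<i<n$. By the dual part of Lemma 1, $\operatorname{Ext}^i(V^n,X)$ is the cohomology of $\operatorname{Hom}(E,X)$ at $V^{n-1-i}$. This is zero by the approximation property of $V^{n-i}$. Hence $V^n\in\mathcal M$. ∎

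## 4. Proof of the theorem

For a subcategory $\mathcal U\subseteq\mathcal M$, put

$$\mathcal U^\diamond=\{C\in\mathcal A:\ \operatorname{Hom}(\mathcal U,C)=0=\operatorname{Ext}^{n-1}(\mathcal U,C)\}.$$

**Proposition 3.** *A subcategory $\mathcal U\subseteq\mathcal M$ is an $n$-torsion class if and only if every $M\in\mathcal M$ has a subobject $U\in\mathcal U$ with $M/U\in\mathcal U^\diamond$. Such subobjects are then exactly the $n$-torsion subobjects of $M$.*

*Proof.* By Lemma 2, the first maps of $n$-exact sequences $E$ are exactly the inclusions $U\subseteq M$ of objects of $\mathcal M$, and each such $E$ gives an exact sequence

$$0\to M/U\to V^1\to\cdots\to V^n\to0.$$

Let $X\in\mathcal U$. The complex $\operatorname{Hom}(X,V^\bullet)$ is exact at $V^2,\dots,V^{n-1}$ because $E$ is $n$-exact. By Lemma 1, its cohomology is $\operatorname{Hom}(X,M/U)$ at $V^1$ and $\operatorname{Ext}^{n-1}(X,M/U)$ at $V^n$. So it is exact for all $X\in\mathcal U$ if and only if $M/U\in\mathcal U^\diamond$. ∎

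**Proof of the Theorem.** Let $\mathcal U$ be an $n$-torsion class and put $\mathcal T=T(\mathcal U)$. Given $M\in\mathcal M$, take $U\subseteq M$ as in Proposition 3. The objects $X$ with $\operatorname{Hom}(X,M/U)=0$ form a torsion class containing $\mathcal U$, and hence containing $\mathcal T$. Thus $tM\subseteq U$. Since $U\in\mathcal T$, equality holds, and so

$$tM=U\in\mathcal U\quad\text{and}\quad fM\in\mathcal U^\diamond. \tag{$*$}$$

It follows that

$$\mathcal U\subseteq\mathcal T\cap\mathcal M\subseteq t\mathcal M\subseteq\mathcal U,$$

so these classes are equal. This proves (1), (2) and the last assertion, and (3) now follows from $(*)$. The map $T$ clearly preserves inclusions, and it is injective because $\mathcal U=T(\mathcal U)\cap\mathcal M$.

Conversely, let $\mathcal T$ satisfy (1)–(3), and put $\mathcal U=t\mathcal M$. By (1), $\mathcal U\subseteq\mathcal M$. For $M\in\mathcal M$ we have $\operatorname{Hom}(\mathcal T,fM)=0$, so (3) gives $M/tM\in\mathcal U^\diamond$. Hence $\mathcal U$ is an $n$-torsion class by Proposition 3, and $\mathcal T=T(\mathcal U)$ by (2). ∎

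## 5. Two further short proofs

The proof of the theorem is complete. This section derives two other known results from the same argument.

### Intersections

The following result is [A1, Theorem 4.3], where it is deduced from the characterisation by $n$-extensions and $n$-quotients. Proposition 3 gives it directly.

**Corollary 4.** *Any intersection $\mathcal U=\bigcap_\lambda\mathcal U_\lambda$ of $n$-torsion classes is an $n$-torsion class. Hence the $n$-torsion classes form a complete lattice.*

*Proof.* The class $\mathcal U^\diamond$ contains every $\mathcal U_\lambda^\diamond$, and it is closed under extensions by the long exact Ext sequence. Given $M\in\mathcal M$, choose $N\subseteq M$ of minimal length such that $N\in\mathcal M$ and $M/N\in\mathcal U^\diamond$. This is possible because $N=M$ qualifies. For each $\lambda$, Proposition 3 gives $N'\subseteq N$ with $N'\in\mathcal U_\lambda$ and $N/N'\in\mathcal U_\lambda^\diamond$. Then $M/N'\in\mathcal U^\diamond$, so $N'=N$ by minimality. Thus $N\in\mathcal U$, and Proposition 3 applies. ∎

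### Harder–Narasimhan filtrations

We also recover [AJST, Theorem 1.2], under that paper's standing assumption that the ambient category has finite length.

Let $(\mathcal U_s)_{s\in[0,1]}$ be a decreasing chain of $n$-torsion classes with $\mathcal U_0=\mathcal M$ and $\mathcal U_1=0$. Extend it by $\mathcal M$ for $s<0$ and by $0$ for $s>1$. Put $\mathcal T_s=T(\mathcal U_s)$, with torsion subobjects $t_sC$ and torsion-free class $\mathcal F_s=\{C:t_sC=0\}$.

For $N\in\mathcal M$, finite length makes $s\mapsto t_sN$ a decreasing step function from $N$ to $0$, with finitely many jumps, all in $[0,1]$. Let $t_{a+}N$ be its value immediately to the right of $a$. By $(*)$, we have $t_{a+}N\in\mathcal U_s$ and $N/t_{a+}N\in\mathcal U_s^\diamond$ for all $s$ slightly larger than $a$. So, by Proposition 3, $\bigcup_{s>a}\mathcal U_s$ is an $n$-torsion class, with $n$-torsion subobjects $t_{a+}N$.

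Let $0\neq M\in\mathcal M$. Consider a filtration $0=M_0\subsetneq\cdots\subsetneq M_r=M$ with numbers $1\ge s_1>\cdots>s_r\ge0$, and the following conditions.

- **(a)** For $1\le k\le r$, we have $M_k\in\mathcal U_s$ for all $s<s_k$, and $M_{k-1}=t_{s_k+}M_k$.
- **(b)** For $1\le k\le r$, the quotient $M_k/M_{k-1}$ lies in $\mathcal T_s$ for all $s<s_k$ and in $\mathcal F_s$ for all $s>s_k$.
- **(c)** For $0\le k\le r$, we have $t_sM=M_k$ whenever $s_{k+1}<s<s_k$. Here $s_0=\infty$ and $s_{r+1}=-\infty$.

Condition (a) spells out the definition of an $n$-Harder–Narasimhan filtration in [AJST, §4]. Condition (b) defines a Harder–Narasimhan filtration for the chain $(\mathcal T_s)$ in the sense of [T].

**Corollary 5.** *The three conditions are equivalent, and exactly one filtration of $M$ satisfies them.*

*Proof.* (a)⇒(b). For $s<s_k$, the quotient $M_k/M_{k-1}$ lies in $\mathcal T_s$ because $M_k$ does. It equals $M_k/t_sM_k$ for $s$ slightly larger than $s_k$, so it lies in $\mathcal F_s$ for all $s>s_k$.

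(b)⇒(c). For $s_{k+1}<s<s_k$, closure under extensions gives $M_k\in\mathcal T_s$ and $M/M_k\in\mathcal F_s$. Thus $t_sM=M_k$.

(c)⇒(a). For $s$ slightly smaller than $s_k$, we have $M_k=t_sM\in\mathcal U_s$ by $(*)$. Hence $M_k\in\mathcal U_s$ for all $s<s_k$. For $s$ slightly larger than $s_k$, we have $t_sM=M_{k-1}\subseteq M_k$, and so $t_sM_k=M_{k-1}$.

Finally, (c) has exactly one solution: the $s_k$ are the jumps of $s\mapsto t_sM$, and the $M_k$ are its values on the complementary open intervals. ∎
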